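# Chordal Edge Deletion and Chordal Editing have no polynomial kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Chordal Edge Deletion and Chordal Editing, parameterized by the number $k$ of modified edges, have no polynomial kernel unless NP ⊆ coNP/poly. The same construction rules out polynomial kernels for edge deletion and editing to perfect graphs, weakly chordal graphs, even-hole-free graphs, and graphs without long holes. Under the quasi-polynomial version of the assumption, it rules out kernels of size $k^{o(\log k/\log\log k)}$.

The proof starts from an idea that Dumas, Perez, Rocton and Todinca used to build kernels: on a branch that already belongs to the target class, edge modification becomes a minimum cut problem. We show that a chordal branch with many attachment cliques can carry a cut problem that cannot be compressed.

## 1. Introduction

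A *hole* is an induced cycle of length at least four. A graph is *chordal* if it has no hole. For a graph class $\mathcal G$, the problem $\mathcal G$-Deletion asks whether a graph $G$ can be turned into a member of $\mathcal G$ by deleting at most $k$ edges. In $\mathcal G$-Completion edges are added instead, and $\mathcal G$-Editing allows both operations. The parameter is always $k$.

A *compression of size* $g$ is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance of some fixed language, using at most $g(k)$ bits. A *kernel* is a compression into the problem itself.

### Previous results

Chordal Deletion is fixed-parameter tractable by a theorem of Marx [18]. Cao and Marx [3] solved both Chordal Deletion and Chordal Editing in time $2^{O(k\log k)}n^{O(1)}$, which gives kernels of exponential size. Whether either problem has a polynomial kernel was open; see the survey of Crespelle, Drange, Fomin and Golovach [4].

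The closest relatives of these problems do have polynomial kernels:

- Chordal Completion has a kernel with $O(k^2)$ vertices [15, 19].
- Chordal Vertex Deletion has a polynomial kernel [14], later improved to size $O(k^{12}\log^{10}k)$ [1].
- Interval Completion has a polynomial kernel, by a recent result of Sheng, Bai and Xiao [21].
- Deletion and editing to block graphs and to strictly chordal graphs have polynomial kernels, by Dumas, Perez, Rocton and Todinca [9]. They mention in passing that the chordal case is open, but do not study it.

Polynomial kernels were known to be unlikely when a single hole length is forbidden [2, 11]. Those results do not imply a bound for chordal graphs, where all holes must be destroyed at once. Vertex deletion to perfect graphs and to weakly chordal graphs is W[2]-hard [12]. We know of no earlier superpolynomial kernel lower bound for edge deletion or editing to chordal, weakly chordal or perfect graphs.

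### New results

Call a class $\mathcal G$ *admissible* if it contains every chordal graph and there is an integer $r\ge1$ such that no graph in $\mathcal G$ has holes of $r$ consecutive lengths.

**Theorem 1.** *Let $\mathcal G$ be admissible.*

*(a) Neither $\mathcal G$-Deletion nor $\mathcal G$-Editing has a compression of polynomial size, unless NP ⊆ coNP/poly.*

*(b) Neither has a compression of size $k^{o(\log k/\log\log k)}$, unless every language in coNP has nondeterministic circuits of size $2^{(\log n)^{O(1)}}$.*

**Corollary 2.** *Unless NP ⊆ coNP/poly, none of the following problems has a polynomial kernel:*

1. *Chordal Deletion and Chordal Editing;*
2. *deletion and editing to any class between the chordal graphs and the odd-hole-free graphs, such as the weakly chordal graphs or the perfect graphs;*
3. *deletion and editing to even-hole-free graphs, and to graphs with no hole longer than $c$, for each fixed $c\geq 3$;*
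4. *Perfect Completion and Weakly Chordal Completion.*

*Proof.* Take $r=1$ in item 1, $r=2$ in item 2, and $r=2$ or $r=c$ in item 3. Item 4 follows from item 2 by complementing the input, since both classes are closed under complementation (for perfect graphs, see [17]). ∎

### The method and its sources

The kernels of [9] rest on the following idea. A *branch* is a part of the input that already lies in the target class and meets the rest of the graph through a few cliques of twins. If a branch is cut into pieces, the pieces can be glued back along cliques without leaving the class. So a solution only needs to make an edge cut inside a branch. A long branch with two attachment cliques can then be replaced by a small gadget with the same minimum cut [9, Sections 3.2 and 4.3].

We use this correspondence between modifications and cuts in the opposite direction, with many attachment cliques.

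- Section 2 defines the resulting cut problem, Guarded Cut.
- Section 3 realizes every instance of small treedepth as a chordal branch.
- Section 4 packs $m^d$ instances of an NP-hard problem, each of size $n$, into one such instance. For fixed $d$, its budget is $O(nm\log^d m)$.
- Section 5 derives the lower bound. The point is that the exponent of $m$ in the budget does not depend on $d$.

Several ingredients are standard. The graph $H$ in Section 3 is an elimination graph in the sense of Rose, Tarjan and Lueker [20]. Binary trees were used to select an instance in [16], and instances of 3-Way Cut were composed in [5]. The counting argument in Section 5 is due to Fortnow and Santhanam [10]. Its use with parameters that grow like a small power of the number of instances is due to Dell and van Melkebeek [7]; see also [13].

The only hardness result we need concerns **3-Way Cut**: given an unweighted graph, three terminals and a budget $\beta$, can the terminals be pairwise separated by deleting at most $\beta$ edges? This problem is NP-complete [6].

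## 2. Preliminaries

Graphs are finite and simple, and logarithms are binary. Two vertices are *true twins* if they have the same closed neighbourhood.

A hole is connected, has no clique separator, and has no true twins. Hence the following operations preserve chordality:

- **(O1)** gluing two chordal graphs along a common, possibly empty, clique [8];
- **(O2)** adding a vertex whose neighbourhood is a clique;
- **(O3)** replacing a vertex by a clique of true twins.

### Guarded Cut

An instance consists of:

- a graph $Q$ with positive integer edge weights $\omega$;
- an integer budget $b\ge1$;
- a nonempty set $U$ of vertices, called *sources*;
- for each source $u$, a vertex $p_u$, called its *guard*.

The sources and guards are $2|U|$ distinct, pairwise nonadjacent vertices. We call them *ports* and denote their set by $K$. The vertices of $X=V(Q)\setminus K$ are *inner*. All weights are at most $b+1$.

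Two distinct ports *conflict* if both are sources, or if they are a source and its own guard. A *conflict path* is a path between two conflicting ports whose internal vertices are all inner. A *solution* is a set $C\subseteq E(Q)$ with $\omega(C)\le b$ that contains an edge of every conflict path.

Conflict paths cannot pass through ports. In particular, a guard does not connect its neighbours to each other.

### Elimination trees

In a rooted tree, every vertex counts as its own ancestor and descendant. An *elimination tree* of an instance is a rooted tree on $V(Q)$ such that:

- the ports form a path starting at the root;
- every inner vertex is a descendant of every port;
- for every edge of $Q$, one end (the *lower* end) is a descendant of the other.

Its *height* is the largest number of vertices on a root-to-leaf path.

## 3. Realizing Guarded Cut as a chordal branch

**Lemma 3.** *Fix $r\ge1$. Suppose we are given a Guarded Cut instance and an elimination tree of height $D$. Put*

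$$L=(b+1)(bD^2+1),\qquad k=L^2-1 .$$

*In time polynomial in $|V(Q)|+b$ one can construct a graph $G$ with the following properties.*

*(i) If the instance has a solution, then $G$ can be made chordal by deleting at most $k$ edges.*

*(ii) If it has no solution, then every graph obtained from $G$ by at most $k$ edge additions and deletions has holes of $r$ consecutive lengths.*

The graph $G$ is built from a branch, which carries the cut problem, and a frame, which closes any surviving conflict path into holes.

### 3.1 The branch

Let $v$ be an inner vertex and $v'$ a proper ancestor of $v$. A *witness* for $vv'$ is a $v$–$v'$ path in $Q$ all of whose vertices, other than $v'$, are descendants of $v$.

Let $H$ be the graph on $V(Q)$ whose edges are all pairs of ports and all pairs that have a witness. We call the edges of the second kind *branch edges*. They are exactly the edges of $H$ with an end in $X$. Every edge of $Q$ is its own witness, so it is a branch edge.

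**Claim 3.1.** *$H$ is chordal.*

*Proof.* Add the vertices in order of increasing depth. When $v$ is added, its existing neighbours are proper ancestors of $v$. By (O2), it suffices to show that they form a clique.

Let $v'$ and $v''$ be two of them, with $v''$ above $v'$. If $v'$ is a port, then so is $v''$, and they are adjacent. Otherwise $v'$ and $v$ are inner. The union of witnesses for $vv'$ and $vv''$ contains a $v'$–$v''$ path. All its vertices other than $v''$ are descendants of $v'$, so it is a witness for $v'v''$. ∎

### 3.2 The frame

We build a graph $R$ that contains the ports and no inner vertex. Start with a clique consisting of all guards and one new vertex $z$. For each source $u$, add a *leg*

$$z=q^u_0,\ q^u_1,\ \dots,\ q^u_{6r}=u,$$

where $q^u_1,\dots,q^u_{6r-1}$ are new vertices. Join $q^u_i$ to $q^u_j$ whenever $1\le|i-j|\le2$. Join each of $q^u_1,\dots,q^u_{6r}$ to every guard except $p_u$. Let $Z=V(R)\setminus K$.

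Two distinct ports are adjacent in $R$ exactly when they do not conflict.

**Claim 3.2.** *$R$ is chordal. Any two conflicting ports are joined in $R$ by induced paths of $r$ consecutive lengths whose internal vertices lie in $Z$.*

*Proof.* Add the vertices of each leg in increasing order. The existing neighbours of each new vertex form a clique, so $R$ is chordal by (O2).

Split the index range $0,\dots,6r$ into $r$ intervals of length six. Cross each interval either with steps $2,2,2$ or with steps $1,2,1,2$. No two consecutive steps both equal $1$, so the resulting $z$–$u$ path is induced. Every length from $3r$ to $4r$ occurs.

For the pair $u,p_u$, extend these paths by the edge $zp_u$. They stay induced, because $z$ is the only neighbour of $p_u$ on the leg of $u$. For two sources $u,u'$, extend them by one fixed induced $z$–$u'$ path in the leg of $u'$. ∎

### 3.3 The graph $G$

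Let $G_0$ be the graph on $V(R)\cup X$ whose edges are the edges of $R$ and the branch edges. Put $\mu=L(bD^2+1)$. Then

$$\mu(b+1)=L^2=k+1. \tag{1}$$

We obtain $G$ from $G_0$ in three steps.

1. Replace each port $a$ by a clique $[a]$ of $L$ true twins.
2. Replace each $q\in Z$ by a clique $[q]$ of $2k+1$ true twins. For $v\in X$, write $[v]=\{v\}$.
3. For each edge $e=vv'$ of $Q$, add $\mu\,\omega(e)$ new vertices, each with neighbourhood exactly $[v]\cup[v']$. These are the *connectors* of $e$.

Since $D\le|V(Q)|$ and all weights are at most $b+1$, the construction takes the stated time.

### 3.4 Proof of Lemma 3(i)

Let $C$ be a solution. Weights are positive integers, so $|C|\le b$.

For each component $Y$ of $(Q-C)[X]$, let $\partial Y$ be the set of ports with a neighbour in $Y$ in the graph $Q-C$. No two ports of $\partial Y$ conflict. Hence $\partial Y$ is a clique in both $R$ and $H$.

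Call a branch edge *kept* if both its ends lie in $Y\cup\partial Y$ for some component $Y$. Let $G_0'$ be obtained from $G_0$ by deleting the other branch edges. Then $G_0'$ arises from $R$ by gluing on each graph $H[Y\cup\partial Y]$ along the clique $\partial Y$. By Claims 3.1 and 3.2 and (O1), it is chordal.

We now count the deleted branch edges. Let $vv'$ be one, with lower end $v$, and take a witness for it. All vertices of the witness other than $v'$ are inner. If the witness avoided $C$, these vertices would lie in one component $Y$, and $v'$ would lie in $Y\cup\partial Y$. The edge $vv'$ would then be kept.

So the witness contains an edge $e\in C$. One end of $e$ is a descendant of $v$, and hence so is the lower end of $e$. Thus both $v$ and $v'$ are among the at most $D$ ancestors of the lower end of $e$. It follows that at most $bD^2$ branch edges are deleted.

In $G$, make the following deletions.

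- For each deleted branch edge $vv'$, delete the at most $L$ edges between $[v]$ and $[v']$.
- For each $e\in C$, choose an inner end $v$ of $e$ and delete the edges between $v$ and the connectors of $e$.

By (1), the number of deletions is at most

$$LbD^2+\mu b<\mu(b+1)=k+1.$$

Without its connectors, the resulting graph is obtained from $G_0'$ by (O3), so it is chordal. A connector of an edge in $C$ now has a neighbourhood of the form $[v']$, which is a clique. A connector of an edge $vv'\notin C$ has neighbourhood $[v]\cup[v']$, which is a clique because $vv'$ is kept. By (O2), the whole graph is chordal. ∎

### 3.5 Proof of Lemma 3(ii)

Let $G'$ be obtained from $G$ by changing the adjacency of at most $k$ pairs. Call a connector *intact* if none of its edges in $G$ was deleted. Let $C$ be the set of edges of $Q$ that have no intact connector.

No edge of $G$ joins two connectors, so at least $\mu\,\omega(C)$ edges were deleted. By (1), $\omega(C)\le b$. Since the instance has no solution, some conflict path avoids $C$. Let $a$ and $a'$ be its ends.

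All $L^2>k$ pairs between $[a]$ and $[a']$ are nonadjacent in $G$. So there are $\hat a\in[a]$ and $\hat a'\in[a']$ that are nonadjacent in $G'$.

Route each edge of the conflict path through one of its intact connectors. This gives an $\hat a$–$\hat a'$ path in $G'$ whose internal vertices are inner vertices or connectors. Let $\Pi$ be a shortest such path. It is induced and has length at least two.

At most $2k$ vertices lie in a changed pair. So for each $q\in Z$ we can choose $\hat q\in[q]$ that lies in no changed pair. In $G'$:

- the vertices $\hat q$, together with $\hat a$ and $\hat a'$, induce a copy of $R[Z\cup\{a,a'\}]$;
- no $\hat q$ is adjacent to an inner vertex or a connector.

Therefore the copy of each path from Claim 3.2 forms a hole together with $\Pi$. These holes have $r$ consecutive lengths. ∎

## 4. Packing many instances into one Guarded Cut instance

**Lemma 4.** *Let $d,h,n\ge1$, $m=2^h$ and $t=m^d$. Suppose we are given $t$ instances of 3-Way Cut, each with at most $2n$ vertices and with budget $n$. In time polynomial in $t+n$ one can construct a Guarded Cut instance and an elimination tree of height $D$ such that*

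$$b\le 3dm(n+1)(2h+2)^d,\qquad D\le 2(dm+3)+(d+3)(dh+1)+2n .$$

*The constructed instance has a solution if and only if at least one input is a yes-instance.*

Index the input graphs as $J_x$, for $x\in\{0,1\}^{dh}$. Split the $dh$ positions into $d$ consecutive *blocks* of length $h$. We write $\varepsilon$ for the empty string. The prefixes of a string include $\varepsilon$ and the string itself.

The idea is as follows. A solution chooses one source for each block, and these choices spell an index $x^*$. There are $d+3$ binary trees, called wires. The budget forces each wire to stay connected along the path spelled by $x^*$. For $\ell\le d$, wire $\ell$ connects the chosen source to a vertex at the start of block $\ell$. The guard of that source then forces a cut of known cost within block $\ell$, which leaves too little budget to break wire $\ell+1$. In the end, the last three wires connect three conflicting sources to the terminals of $J_{x^*}$.

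### 4.1 Weights

Set $w_{d+1}=w_{d+2}=w_{d+3}=n+1$. For $\ell=d,d-1,\dots,1$, set

$$c_\ell=2h\sum_{j=\ell+1}^{d+3}w_j,\qquad w_\ell=w_{\ell+1}+c_\ell .$$

Then

$$w_1-1=n+\sum_{\ell=1}^d c_\ell. \tag{2}$$

The budget is

$$b=d(m-1)w_1+(w_1-1). \tag{3}$$

To bound it, let $\sigma_\ell=\sum_{j\ge\ell}w_j$. For $\ell\le d$ we have $w_\ell\le(2h+1)\sigma_{\ell+1}$, and so $\sigma_\ell\le(2h+2)\sigma_{\ell+1}$. Hence $w_1\le3(n+1)(2h+2)^d$. Since $b<dm\,w_1$, the bound on $b$ follows.

### 4.2 The graph $Q$

**Wires.** For $j=1,\dots,d+3$, *wire* $j$ is a complete binary tree of depth $\min(j-1,d)\cdot h$. Its vertices are $v_{j,x}$, where $x$ ranges over the binary strings of length at most this depth. The children of $v_{j,x}$ are $v_{j,x0}$ and $v_{j,x1}$. Every edge of wire $j$ has weight $w_j$. Wire $j$ extends through block $\ell$ exactly when $j>\ell$.

**Inputs.** For each $x\in\{0,1\}^{dh}$, add $J_x$ with all edge weights $1$. Identify its three terminals with $v_{d+1,x}$, $v_{d+2,x}$ and $v_{d+3,x}$.

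**Support edges.** Let $\ell\le d$ and $|x|=(\ell-1)h$, so that $v_{\ell,x}$ is a leaf of wire $\ell$. For every $j>\ell$ and every string $y$ with $1\le|y|\le h$, join $v_{\ell,x}$ to $v_{j,xy}$ by an edge of weight $w_j$.

All vertices so far are inner. We now add the ports.

**Selecting sources.** For every $\ell\le d$ and $y\in\{0,1\}^h$, add a source $u_{\ell,y}$. Join it to $v_{\ell,\varepsilon}$ by a *selector edge* of weight $w_1$.

**Their guards.** Let $p_{\ell,y}$ be the guard of $u_{\ell,y}$. Join it, by edges of weight $b+1$, to all vertices

$$v_{j,xy'}\qquad\text{with } j>\ell,\quad |x|=(\ell-1)h,\quad y'\text{ a prefix of }y. \tag{4}$$

**Final sources.** For $j\in\{d+1,d+2,d+3\}$, add a source $u_j$ and join it to $v_{j,\varepsilon}$ by an edge of weight $b+1$. Its guard is an isolated vertex.

All weights are at most $b+1$, and the construction takes polynomial time.

### 4.3 The elimination tree

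For $|x|<dh$, let $W_x$ be the set of all existing vertices $v_{j,x}$. There are at most $d+3$ of them. For $|x|=dh$, let $W_x=V(J_x)$. The sets $W_x$ partition the inner vertices.

Arrange the $2(dm+3)$ ports in a path starting at the root, and arrange each $W_x$ in a path. Hang $W_\varepsilon$ below the last port. Hang $W_{x0}$ and $W_{x1}$ below the last vertex of $W_x$.

Every edge between inner vertices has its ends in sets $W_x$ and $W_{x'}$ with $x$ a prefix of $x'$. So this is an elimination tree, and its height satisfies the stated bound.

### 4.4 A yes-instance gives a solution

Suppose $J_{x^*}$ is a yes-instance. Write $x^*=y_1\cdots y_d$ in blocks. If a string $x$ of length at most $dh$ is not a prefix of $x^*$, let $\lambda(x)\in\{1,\dots,d\}$ be the block containing the first position where $x$ and $x^*$ differ.

Colour the inner vertices as follows.

- The vertex $v_{j,x}$ gets colour $j$ if $x$ is a prefix of $x^*$, and colour $\lambda(x)$ otherwise.
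- For $x\ne x^*$, all of $J_x$ gets colour $\lambda(x)$. This agrees with the colours of its terminals.
- The terminals of $J_{x^*}$ have colours $d+1,d+2,d+3$. Use a 3-way cut to extend these colours to $J_{x^*}$ with at most $n$ bichromatic edges.

Let $C$ consist of all bichromatic edges between inner vertices, together with the selector edges of all sources $u_{\ell,y}$ with $y\ne y_\ell$.

**The weight of $C$.** A wire edge is bichromatic only if the index of the parent is a prefix of $x^*$ and the index of the child is not. In block $\ell$, there are $h$ such edges in each wire $j>\ell$. Their total weight is $c_\ell/2$.

Now consider a support edge $v_{\ell,x}v_{j,xy}$. There are three cases.

- If $x$ is not a prefix of $x^*$, both ends have colour $\lambda(x)$.
- If $x$ is a prefix of $x^*$ but $xy$ is not, both ends have colour $\ell$.
- If $xy$ is a prefix of $x^*$, the edge is bichromatic.

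For fixed $\ell$, the last case occurs $h$ times for each $j>\ell$. These edges also have total weight $c_\ell/2$.

By (2) and (3),

$$\omega(C)\le d(m-1)w_1+\sum_{\ell=1}^d c_\ell+n=b .$$

**No conflict path survives.** A conflict path in $Q-C$ would have a nonempty interior, all of one colour.

The only sources that are not isolated in $Q-C$ are $u_{\ell,y_\ell}$ for $\ell\le d$ and $u_j$ for $j>d$. Their unique neighbours are $v_{1,\varepsilon},\dots,v_{d+3,\varepsilon}$, which have distinct colours. So no conflict path in $Q-C$ joins two sources.

The guards of the final sources are isolated. It remains to consider $u_{\ell,y_\ell}$ and $p_{\ell,y_\ell}$. The neighbour of this source has colour $\ell$. By (4), each neighbour of the guard is a vertex $v_{j,xy'}$ with $|x|=(\ell-1)h$ and $y'$ a prefix of $y_\ell$. If $x$ is a prefix of $x^*$, then so is $xy'$, and this vertex has colour $j>\ell$. Otherwise it has colour $\lambda(x)<\ell$. In neither case is its colour $\ell$.

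Hence $C$ is a solution.

### 4.5 A solution gives a yes-instance

Let $C$ be a solution. It contains no edge of weight $b+1$.

For each $\ell\le d$, any two selector edges at $v_{\ell,\varepsilon}$ form a conflict path. So $C$ contains at least $m-1$ of these $m$ edges. By (3), it contains exactly $m-1$ of them for each $\ell$, and its non-selector edges have total weight less than $w_1$.

Let $u_{\ell,y_\ell}$ be the source whose selector edge is not in $C$, and put $x^*=y_1\cdots y_d$. Let $\pi_j$ be the root-to-leaf path of wire $j$ that follows $x^*$. For $\ell\le d$, it ends at

$$a_\ell=v_{\ell,\;y_1\cdots y_{\ell-1}} .$$

Let $s_i$ be the prefix of $x^*$ of length $i$. For $i\ge1$, let $\bar s_i$ be $s_i$ with its last bit flipped. For every $\ell\le d$, every $j>\ell$, and every $i$ with $(\ell-1)h<i\le\ell h$, define two *test paths of level* $\ell$:

$$a_\ell,\ v_{j,s_i}\qquad\text{and}\qquad a_\ell,\ v_{j,\bar s_i},\ v_{j,s_{i-1}} .$$

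The first is a support edge. The second is a support edge followed by a wire edge. Three properties follow directly from the definitions.

- **(T1)** All edges of these two paths have weight $w_j$.
- **(T2)** By (4), both paths end at a neighbour of $p_{\ell,y_\ell}$.
- **(T3)** The test paths, over all $\ell,j,i$, are pairwise edge-disjoint. They contain no selector edge, no edge of $J_{x^*}$, and no edge of $\pi_1,\dots,\pi_{d+3}$.

For $1\le\ell\le d+1$, let $C_\ell$ be obtained from $C$ by removing the selector edges and the edges of all test paths of levels below $\ell$.

**Claim 4.1.** *$\omega(C_\ell)<w_\ell$ for $\ell=1,\dots,d+1$.*

*Proof.* The case $\ell=1$ was shown above. Suppose the claim holds for some $\ell\le d$.

By (T3), an edge of $\pi_\ell$ that lies in $C$ would lie in $C_\ell$. Such an edge has weight $w_\ell$, so $\pi_\ell$ avoids $C$.

Take any test path of level $\ell$. Precede it by the selector edge of $u_{\ell,y_\ell}$ and the path $\pi_\ell$. By (T2), we can follow it by an edge to $p_{\ell,y_\ell}$. The result is a conflict path, and none of the added edges is in $C$. Hence the test path contains an edge of $C$.

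There are $2h$ test paths of level $\ell$ for each $j>\ell$. By (T1) and (T3), they contain edges of $C_\ell$ of total weight at least $2h\sum_{j>\ell}w_j=c_\ell$. Therefore

$$\omega(C_{\ell+1})<w_\ell-c_\ell=w_{\ell+1}. \qquad∎$$

In particular, $\omega(C_{d+1})\le n$. The edges of $\pi_{d+1}$, $\pi_{d+2}$ and $\pi_{d+3}$ have weight $n+1$, so by (T3) these paths avoid $C$.

If two terminals of $J_{x^*}$ were connected in $J_{x^*}-C$, then two final sources would be joined by a conflict path in $Q-C$. So $C\cap E(J_{x^*})$ is a 3-way cut. It is contained in $C_{d+1}$ and therefore has at most $n$ edges. Thus $J_{x^*}$ is a yes-instance, and Lemma 4 is proved. ∎

## 5. Proof of Theorem 1

We use the counting argument of [10, 7]. We include its proof because part (b) needs it for a superpolynomial number of instances.

**Lemma 5.** *Let $A$ and $B$ be languages and let $n,t\ge1$. Suppose $f$ maps $t$-tuples of $n$-bit strings to binary strings of length at most $t$, is computable in time $\tau$, and satisfies*

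$$f(I_1,\dots,I_t)\in B\iff I_i\in A\text{ for some }i .$$

*Then $N=\{0,1\}^n\setminus A$ is recognized by a nondeterministic circuit of size polynomial in $n+t+\tau$.*

*Proof.* Say that a string $\alpha\notin B$ *covers* $I$ if $f$ maps some tuple containing $I$ to $\alpha$. Every covered string lies in $N$.

Let $S\subseteq N$ be nonempty. On $S^t$, the map $f$ takes fewer than $2^{t+1}\le4^t$ values, all outside $B$. Some value $\alpha$ therefore has at least $(|S|/4)^t$ preimages in $S^t$. Every entry of these tuples is covered by $\alpha$, so $\alpha$ covers at least $|S|/4$ members of $S$.

Apply this repeatedly to the members of $N$ not yet covered. Since $(3/4)^{3n}<2^{-n}$, a list of at most $3n$ strings covers $N$. The circuit guesses a tuple containing its input, evaluates $f$, and accepts if the value is on the list. ∎

Let $\mathcal G$ be admissible with constant $r$. Suppose that $\mathcal G$-Deletion or $\mathcal G$-Editing has a compression of size $g$ into a language $B$. Let $A$ be 3-Way Cut, encoded so that an $n$-bit instance has at most $n$ vertices and at most $n$ edges. It suffices to consider large $n$.

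**Normalizing the inputs.** Replace any malformed string by a fixed no-instance. The budget $\beta$ of an instance can be capped at $n$. Add $n-\beta$ new vertices, each adjacent to exactly the first two terminals. This raises the optimum by exactly $n-\beta$. We obtain an equivalent instance with budget $n$ and at most $2n$ vertices.

**Choosing parameters.** Put $h=\lceil\log n\rceil$, so that $n\le m<2n$. Put

$$d^*(n)=\left\lfloor\frac{\log n}{\log(2h+2)}\right\rfloor=(1-o(1))\frac{\log n}{\log\log n}.$$

Let $1\le d\le d^*(n)$ and $t=m^d\ge n^d$. Then $(2h+2)^d\le n$ and $d\le\log n$.

Given $t$ inputs of length $n$, Lemma 4 produces a Guarded Cut instance with

$$b=O(n^3\log n),\qquad D=O(n\log n).$$

Lemma 3 then produces $(G,k)$ with

$$k=O(b^4D^4)=O(n^{16}\log^8n).$$

The hidden constants do not depend on $d$, so $k\le n^{17}$ for large $n$. The total running time is polynomial in $t$.

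**Correctness.** If some input lies in $A$, then at most $k$ deletions make $G$ chordal, and hence a member of $\mathcal G$. If no input lies in $A$, then every graph within $k$ edits of $G$ has holes of $r$ consecutive lengths, and hence lies outside $\mathcal G$. For both $\mathcal G$-Deletion and $\mathcal G$-Editing, therefore, $(G,k)$ is a yes-instance exactly when some input lies in $A$.

Let $f$ be this construction followed by the compression. Its output has length at most

$$M(n)=\max_{k\le n^{17}}g(k).$$

Lemma 5 applies whenever $M(n)\le n^d$.

**Part (a).** Suppose $g(k)=O(k^\gamma)$ for a positive integer $\gamma$. Take the constant $d=17\gamma+1$. For large $n$, we have $d\le d^*(n)$ and $M(n)\le n^d$. Also, $t\le(2n)^d$ is polynomial in $n$. By Lemma 5, the complement of $A$ lies in NP/poly. Since $A$ is NP-complete, NP ⊆ coNP/poly.

**Part (b).** Suppose $g(k)=k^{o(\log k/\log\log k)}$. Then $M(n)=n^{o(\log n/\log\log n)}$. Take $d=d^*(n)$. For large $n$, we have $M(n)\le n^d$ and $t=2^{O(\log^2n)}$. By Lemma 5, the complement of $A$ has nondeterministic circuits of size $2^{O(\log^2 n)}$. Since $A$ is NP-complete, so does every language in coNP. ∎

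## 6. Remaining questions

We do not know whether the bound in Theorem 1(b) is close to optimal. Wahlström [22] gave randomized quasi-polynomial kernels for Edge Multiway Cut and related cut problems, so it is natural to ask whether Chordal Deletion has a quasi-polynomial kernel. Our proof gives no lower bound for Edge Multiway Cut itself, because it relies on guards that paths cannot traverse.

Theorem 1 also requires the target class to contain all chordal graphs. It does not decide kernelization for deletion or editing to subclasses such as interval graphs or strongly chordal graphs.
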